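\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathfrak C}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hanf}{\operatorname{Hanf}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tp}{\operatorname{ga-tp}}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title[Splitting without the order property]{Bounding Splitting in Tame
Abstract Elementary Classes without the Order Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
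We give a short proof of the bound of Grossberg and VanDieren on the cardinal
$\kappa^\beta_\mu(\K)$. Let $\K$ be an abstract elementary class with
amalgamation and no maximal models, let $\chi\geq\LS(\K)$, and put
$H:=\beth_{(2^\chi)^+}$.

\begin{theorem}\label{main}
Let $0<\beta<H$. Suppose that $\K$ is $\chi$-tame for $\beta$-types and
$\beta$-stable in some $\mu\geq\chi$. Then there is $\lambda<H$ such that
every $\beta$-type over a model does not split over some submodel of
cardinality at most $\lambda$. If $\mu\geq H$, then
$\kappa^\beta_\mu(\K)\leq\lambda^+<H$.
\end{theorem}

The proof uses neither the order property nor limit models. Beyond the basic
properties of the monster model, it quotes only the Erd\H{o}s--Rado theorem.
The existence of Morley sequences and the partial stability spectrum theorem
follow quickly.
\end{abstract}

\maketitle

\section*{Introduction}

In a stable first order theory, a type cannot keep splitting along a long
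chain of models. Shelah extended this to finite diagrams, with a Hanf number
as the bound (\cite{Sh3}, see also \cite{GrLe}). Grossberg and VanDieren
introduced tame abstract elementary classes (AECs) in \cite{GrVa} and proved
the corresponding bound for them. It is their Theorem 0.1, and in general form
their Theorem 4.13.

The earlier proofs that we know all pass through the order property. In
\cite{GrVa}, restrictions of the splitting type are realized in limit models,
and the realizations are combined with the witnesses to splitting to form an
ordered sequence. Two results of \cite{Sh394} are then quoted. One lengthens
the order by Morley's method. The other obtains many types from the cuts of a
dense linear order. (Details of both are in \cite[\S3]{Le}.)

A second route is given in \cite[\S4]{Va2}. It starts from Vasey's theorem
that the first stability cardinal is below $H$ \cite[4.13]{Va1} and then
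applies Shelah's tree argument \cite[3.3]{Sh394}. For $\beta=1$ this yields
the whole of Theorem \ref{main}. Vasey's theorem in turn rests on the same two
results about the order property, on a theorem deriving order from
instability, on stability transfer, and on Boney's count of long types
\cite{Bo}.

Our observation is that the splitting need not be converted into an order at
all. \emph{Morley's method can be applied to the splitting chain itself,
provided the automorphisms that witness the splitting are carried along.} The
proof then has two steps:
\begin{enumerate}
\item stability in $\mu$ forbids splitting chains of length $\mu$
(Lemma \ref{tree});
\item splitting chains of all lengths below $H$ yield one of length $\mu$
(Lemma \ref{stretch}).
\end{enumerate}
No type has to be realized inside the chain, so limit models are not needed.
The tuple whose type splits keeps its length throughout, so there is no
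passage between stability for short types and for long ones. Tameness serves
only to make witnesses small.

Neither technique is new. Step (1) is Shelah's tree argument, which also
appears as Fact 4.6 of \cite{GrVa}. Step (2) is the method of \cite{Mo}. Both
are proved here in full. Our contribution is to join them directly, which we
have not seen done in the literature.

Theorem 4.13 of \cite{GrVa} is printed without a restriction on $\beta$, but
it is false for $\beta\geq H$ (Example \ref{long}). Theorem \ref{main}
therefore covers every $\beta$ for which that statement is true. Its proof is
complete at the end of Section \ref{s:bound}. The last two sections recover
the applications made in \cite{GrVa}.

\section{Background}\label{s:background}

We fix the setting and recall the definitions needed to read
Theorem \ref{main}.

\begin{assumption}
$\K$ is an AEC with amalgamation and no maximal models,
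$\chi\geq\LS(\K)\geq|L(\K)|+\aleph_0$, and $H=\beth_{(2^\chi)^+}$.
\end{assumption}

Note that $H$ is a strong limit cardinal of cofinality $(2^\chi)^+$.

We work in a monster model $\C$. A \emph{model} is a small
$\K$-substructure of $\C$ of cardinality at least $\LS(\K)$. An inclusion
between models is automatically a $\K$-embedding, a directed union of models
is a model, and every isomorphism between models extends to an automorphism of
$\C$. Joint embedding is not assumed: if it fails, each joint embedding class
has its own monster.

The letters $a,b,c,d$ denote tuples, possibly infinite. A
\emph{$\beta$-tuple} is one of length $\beta$, and repetitions are allowed. We
write $b\equiv_A c$ if some automorphism of $\C$ fixes $A$ pointwise and sends
$b$ to $c$, and we omit $A$ when it is empty. Thus $b\equiv_a c$ means
$ab\equiv ac$. Over a model $M$, the relation $\equiv_M$ is equality of
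Galois-types. Since isomorphisms between models extend,
\begin{itemize}
\item[$(\dagger)$] for $a,b,c$ in a model $P$, whether $b\equiv_a c$ depends
only on the isomorphism type of $(P,a,b,c)$.
\end{itemize}

\begin{definition}
\begin{enumerate}
\item $\K$ is \emph{$\beta$-stable in $\mu$} if over each model of cardinality
$\mu$ there are at most $\mu$ types of $\beta$-tuples.
\item $\K$ is \emph{$\chi$-tame for $\beta$-types} if, whenever $N$ is a model
and $a\not\equiv_N a'$ are $\beta$-tuples, we have $a\not\equiv_M a'$ for some
model $M\subseteq N$ of cardinality at most $\chi$.
\end{enumerate}
\end{definition}

Both properties pass from $\beta$ to any smaller nonzero length: pad a tuple
by repeating its first entry. Tameness persists when $\chi$ is increased, so
assuming $\chi\geq\LS(\K)$ loses nothing.

\begin{definition}
Let $M\subseteq N$ be models. The type $\tp(a/N)$ \emph{splits over $M$} if
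there are models $N_1,N_2$ between $M$ and $N$, and $f\in\Aut(\C)$ fixing $M$
pointwise, such that $f(N_1)=N_2$ and $f(a)\not\equiv_{N_2}a$. It
\emph{$\mu$-splits} over $M$ if $N_1,N_2$ can be taken of cardinality at most
$\mu$.
\end{definition}

A type that does not split over $M$ does not split over any larger submodel of
$N$.

\begin{definition}
$\kappa^\beta_\mu(\K)$ is the least regular $\kappa\leq\mu$ with the following
property, or $\infty$ if there is none. If $\langle M_i\mid i\leq\kappa\rangle$
is an increasing continuous chain in $\K_\mu$, with each $M_{i+1}$ a limit
model over $M_i$, then every $\beta$-type over $M_\kappa$ does not $\mu$-split
over some $M_i$ with $i<\kappa$.
\end{definition}

We will not use the condition about limit models. It is convenient to work
with the following form of non-splitting.

\begin{definition}
Let $M\subseteq N$ be models. A tuple $a$ is \emph{$M$-invariant on $N$} if
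$b\equiv_M c$ implies $b\equiv_a c$ for all $\chi$-tuples $b,c$ from $N$.
\end{definition}

\begin{lemma}\label{invariant}
Let the $\beta$-tuple $a$ be $M$-invariant on $N$. If $\K$ is $\chi$-tame for
$\beta$-types, or if $\|N\|\leq\chi$, then $\tp(a/N)$ does not split over $M$.
\end{lemma}

\begin{proof}
Suppose that $f,N_1,N_2$ witness splitting. Under either hypothesis there is a
$\chi$-tuple $c$ from $N_2$ with $f(a)\not\equiv_c a$. Put $b:=f^{-1}(c)$, a
tuple from $N_1$. Then $b\equiv_M c$, but $ab\equiv f(a)c\not\equiv ac$.
\end{proof}

\begin{fact}[Erd\H{o}s and Rado \cite{ErRa}]\label{ER}
Let $\nu$ be infinite and $n<\omega$. If the $(n+1)$-element subsets of a set
of cardinality $\beth_n(\nu)^+$ are colored with at most $\nu$ colors, then
there is a subset of cardinality $\nu^+$ all of whose $(n+1)$-element subsets
have the same color.
\end{fact}

\section{Splitting Chains}\label{s:chains}

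This section contains the two steps of the proof. Neither uses tameness.

\begin{definition}
A \emph{splitting chain} of length $\delta$ for a tuple $a$ is a sequence
$\langle N_i,b_i,c_i,f_i\mid i<\delta\rangle$, where the $N_i$ form an
increasing chain of models, $b_i$ and $c_i$ are $\chi$-tuples,
$f_i\in\Aut(\C)$, and
\begin{itemize}
\item[(i)] $b_i$ and $c_i$ lie in $N_j$ whenever $i<j$;
\item[(ii)] $f_i$ fixes $N_i$ pointwise and $f_i(b_i)=c_i$;
\item[(iii)] $b_i\not\equiv_a c_i$.
\end{itemize}
\end{definition}

The chain need not be continuous, and its models may have any size. A
subsequence of a splitting chain is again a splitting chain.

\begin{lemma}\label{tree}
If $\K$ is $\beta$-stable in $\mu\geq\chi$, then no $\beta$-tuple has a
splitting chain of length $\mu$.
\end{lemma}

\begin{proof}
Suppose that $a$ has one. Let $\theta\leq\mu$ be the least cardinal with
$2^\theta>\mu$, so that $|{}^{<\theta}2|\leq\mu$. By induction on
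$i\leq\theta$ we define $g_\eta\in\Aut(\C)$ for $\eta\in{}^i2$, in such a way
that $g_\eta$ agrees with $g_{\eta\rest j}$ on $N_j$ for every $j<i$. Put
\[
g_{\langle\rangle}:=\id,\qquad g_{\eta0}:=g_\eta,\qquad
g_{\eta1}:=g_\eta\circ f_i\qquad(\eta\in{}^i2).
\]
The agreement is preserved because $f_i$ fixes $N_i$. For limit $i$, the union
of the maps $g_{\eta\rest j}\rest N_j$, $j<i$, is an isomorphism between
models. Let $g_\eta$ be an automorphism extending it.

Choose a model $M$ of cardinality $\mu$ containing $d_\rho:=g_\rho(c_i)$ for
all $i<\theta$ and $\rho\in{}^i2$. Let $\eta,\nu\in{}^\theta2$ extend $\rho0$
and $\rho1$ respectively, where $\rho\in{}^i2$. Since $b_i$ and $c_i$ lie in
$N_{i+1}$, we have $g_\eta(c_i)=d_\rho=g_\nu(b_i)$. Hence
\[
g_\eta(a)\,d_\rho\;\equiv\;ac_i\;\not\equiv\;ab_i\;\equiv\;g_\nu(a)\,d_\rho .
\]
So the tuples $g_\eta(a)$ realize $2^\theta>\mu$ different types over $M$, a
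contradiction.
\end{proof}

\begin{lemma}\label{stretch}
Let $\beta<\chi^+$. Suppose that for every infinite cardinal $\kappa<H$ some
$\beta$-tuple has a splitting chain of length $\kappa$. Then for every
cardinal $\mu$ some $\beta$-tuple has a splitting chain of length $\mu$.
\end{lemma}

\begin{proof}
Fix such a tuple and chain for each $\kappa$. We cut these chains into pieces
indexed by finite sets, find pieces that fit together, and glue them along
$\mu$.

\smallskip\noindent\emph{Cutting.}
Consider the chain of length $\kappa$, for the tuple $a$. By induction on
$|u|$, choose for each finite $u\subseteq\kappa$ models $Q_u\subseteq P_u$ of
cardinality at most $\chi$, both increasing with $u$, such that
\begin{itemize}
\item $Q_u$ contains $b_i,c_i$ for $i\in u$, and $Q_u\subseteq N_j$ whenever
$u\subseteq j<\kappa$;
\item $P_u$ contains $a$, and $f_i(P_u)=P_u$ for $i\in u$.
\end{itemize}
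For $Q_u$, apply the L\"owenheim--Skolem axiom inside $N_j$, with $j$ least
such that $u\subseteq j$. For $P_u$, apply it $\omega$ times, closing under
the maps $f_i^{\pm1}$ in between. Fix an enumeration of each $P_u$ by a
$\chi$-tuple.

Expand $P_u$ by naming $a$; the tuples $b_i,c_i$ and the function
$f_i\rest P_u$, for $i\in u$; and the set $Q_v$ and the enumeration of $P_v$,
for $v\subseteq u$. Index the new symbols by positions in the increasing
listing of $u$. Call the isomorphism type of this expansion the
\emph{pattern} of $u$. There are at most $2^\chi$ patterns, and the pattern of
$u$ determines the patterns of its subsets.

\smallskip\noindent\emph{Fitting.}
Call a pattern $\pi$ of $n$-element sets \emph{frequent} if, for every
infinite $\nu<H$, one of our chains has a set of $\nu$ indices all of whose
$n$-element subsets have pattern $\pi$. Since $\operatorname{cf}(H)>2^\chi$,
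some pattern $\pi_0$ of the empty set is frequent.

Suppose that $\pi_n$ is frequent. For each $\nu$ with $2^\chi\leq\nu<H$, take
a set of $\beth_n(\nu)^+<H$ indices whose $n$-element subsets have pattern
$\pi_n$. By Fact \ref{ER}, it has a subset of size $\nu$ whose $(n+1)$-element
subsets all have one pattern. Again since $\operatorname{cf}(H)>2^\chi$, the
same pattern $\pi_{n+1}$ arises for unboundedly many $\nu<H$, and so is
frequent. By construction, for $m\leq n$, every $m$-element subset of a set
with pattern $\pi_n$ has pattern $\pi_m$.

\smallskip\noindent\emph{Gluing.}
For each finite $u\subseteq\mu$ take a structure $P^*_u$ with pattern
$\pi_{|u|}$, its symbols now indexed by $u$. If $v\subseteq u$, the part of
$P^*_u$ named by $v$ has pattern $\pi_{|v|}$. Matching the enumerations
therefore gives a $\K$-embedding $P^*_v\to P^*_u$ that preserves all the
symbols of $P^*_v$. These embeddings commute, because they preserve the
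enumerations. Passing to the direct limit, we may assume that they are
inclusions and that $P^*:=\bigcup_uP^*_u$ is a model.

The symbols now define in $P^*$ a $\beta$-tuple $a^*$, models $Q^*_u$
increasing with $u$, and, for each $t<\mu$, tuples $b^*_t,c^*_t$ and a map
$f^*_t$. This map is an automorphism of every $P^*_u$ with $t\in u$, hence of
$P^*$. Extend it to the monster, and put
\[
N^*_t:=\bigcup\{Q^*_u\mid u\subseteq t\text{ finite}\}.
\]
These directed unions form an increasing chain of models. Condition (i) holds
because $b^*_t,c^*_t$ lie in $Q^*_{\{t\}}$. For (ii), the pattern of
$u\cup\{t\}$, where $u\subseteq t$, records that $f^*_t$ fixes $Q^*_u$
pointwise and sends $b^*_t$ to $c^*_t$. Condition (iii) follows from
$(\dagger)$ applied to $P^*_{\{t\}}$. Thus
$\langle N^*_t,b^*_t,c^*_t,f^*_t\mid t<\mu\rangle$ is a splitting chain for
$a^*$.
\end{proof}

\section{The Bound on $\kappa^\beta_\mu$}\label{s:bound}

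We now combine the two lemmas. For the principal case $\beta=1$, the second
paragraph of the next proof can be skipped.

\begin{theorem}\label{local}
Under the hypotheses of Theorem \ref{main}, there is a cardinal $\lambda$ with
$\chi+|\beta|\leq\lambda<H$ such that, for every $\beta$-tuple $a$ and every
model $N$, the tuple $a$ is $M$-invariant on $N$ for some model $M\subseteq N$
of cardinality at most $\lambda$.
\end{theorem}

\begin{proof}
We first find $\lambda$, with $\chi+|\beta|\leq\lambda<H$, such that no
$\beta$-tuple has a splitting chain of length $\lambda$. For $\beta<\chi^+$
this is immediate from Lemmas \ref{tree} and \ref{stretch}.

Let $\beta\geq\chi^+$. Stability and tameness pass to $\chi$-tuples, so the
previous case gives a bound $\lambda_0<H$ for them. Put
$\lambda:=(\lambda_0+|\beta|^\chi)^+<H$. Suppose that a $\beta$-tuple $a$ has
a splitting chain of length $\lambda$, and let $D$ be a model of cardinality
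$|\beta|$ containing $a$. Then $b_i\not\equiv_Dc_i$, so by tameness
$b_i\not\equiv_{d_i}c_i$ for some $\chi$-tuple $d_i$ from $D$. One tuple $d$
serves for $\lambda$ many $i$. These indices give a splitting chain for $d$,
contrary to the choice of $\lambda_0$.

Now suppose that the conclusion fails for $a$ and $N$. By induction on
$i<\lambda$, choose a model $N_i\subseteq N$ of cardinality at most $\lambda$
containing all earlier $N_j,b_j,c_j$. Then choose $\chi$-tuples $b_i,c_i$ from
$N$ with $b_i\equiv_{N_i}c_i$ and $b_i\not\equiv_ac_i$. Together with
automorphisms witnessing $b_i\equiv_{N_i}c_i$, this is a splitting chain of
length $\lambda$ for $a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Theorem \ref{local} and Lemma
\ref{invariant}. If $\mu\geq H$, then $\lambda^+<H\leq\mu$. Let
$\langle M_i\mid i\leq\lambda^+\rangle$ be an increasing continuous chain in
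$\K_\mu$. A $\beta$-type over $M_{\lambda^+}$ does not split over some
submodel of cardinality at most $\lambda$. That submodel lies in some $M_i$
with $i<\lambda^+$, and so the type does not split over $M_i$.
\end{proof}

\begin{remark}
Theorem 0.1 of \cite{GrVa} is the case $\beta=1$, $\chi=\LS(\K)$, with
$\Hanf(\K)$ read as usual as $\beth_{(2^{\LS(\K)})^+}$.
\end{remark}

The restriction on $\beta$ cannot be removed.

\begin{example}\label{long}
Let $\K$ be the class of infinite sets under inclusion, let $\beta\geq H$, and
put $\mu:=2^{|\beta|}$. Types are determined by equalities, so $\K$ is
$\chi$-tame for $\beta$-types and $\beta$-stable in $\mu$. Given a regular
$\kappa<H$, take an increasing continuous chain
$\langle M_i\mid i\leq\kappa\rangle$ in $\K_\mu$ with
$|M_{i+1}\setminus M_i|=\mu$. Each $M_{i+1}$ is a limit model over $M_i$. Let
$a$ be a $\beta$-tuple whose $i$th entry lies in $M_{i+1}\setminus M_i$ for
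each $i<\kappa$. Transposing that entry with another element of
$M_{i+1}\setminus M_i$ shows that $\tp(a/M_\kappa)$ $\mu$-splits over $M_i$.
Hence $\kappa^\beta_\mu(\K)\geq H$.
\end{example}

\section{Morley Sequences}\label{s:morley}

In \cite[\S5]{GrVa}, Morley sequences are extracted using tameness and the
bound on $\kappa^\beta_\mu(\K)$. Here we note that Lemma \ref{tree} is enough,
by following Shelah's first order argument \cite[I.2]{Shc}. Neither tameness
nor a large $\mu$ is required.

Recall that $N$ is \emph{universal over} $M\in\K_\mu$ if every extension of
$M$ in $\K_\mu$ embeds into $N$ over $M$. A \emph{$(\mu,\omega)$-limit over}
$M$ is the union of an $\omega$-chain in $\K_\mu$ that starts with $M$ and in
which each model is universal over the previous one. By amalgamation it is
also a $(\mu,\omega)$-limit over every submodel of $M$ of cardinality $\mu$.
In this section only, we use one more standard fact: if $\K$ is $1$-stable in
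$\mu\geq\LS(\K)$, then every $M\in\K_\mu$ has a universal extension in
$\K_\mu$ \cite[II.1.16]{Shh}.

\begin{theorem}
Let $\K$ be $\beta$-stable in $\mu\geq\LS(\K)$, let $|A|\leq\mu$, and let $I$
be a set of more than $\mu$ many $\beta$-tuples. Then there are distinct
$a_i\in I$ and increasing models $M_i\in\K_\mu$ containing $A$, for $i<\mu^+$,
such that
\begin{enumerate}
\item $M_{i+1}$ is a $(\mu,\omega)$-limit over $M_i$ and contains $a_i$;
\item the types $\tp(a_i/M_i)$ increase with $i$ and do not split over $M_0$;
\item $\langle a_i\mid i<\mu^+\rangle$ is indiscernible over $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\chi:=\mu$. Stability gives $\mu^{|\beta|}=\mu$, so $|\beta|<\mu$.

There is $M\in\K_\mu$ containing $A$ such that, for every $N\supseteq M$ in
$\K_\mu$, more than $\mu$ members of $I$ are $M$-invariant on $N$. Otherwise
we could build an increasing chain $\langle N_i\mid i<\mu\rangle$ in $\K_\mu$
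with at most $\mu$ members of $I$ being $N_i$-invariant on $N_{i+1}$, for each
$i$. Some member of $I$ would lie outside all these sets. It would have a
splitting chain of length $\mu$, contrary to Lemma \ref{tree}.

Fix $M'\in\K_\mu$ universal over $M$. For $i<\mu^+$, choose $M_i$ to be a
$(\mu,\omega)$-limit over a model containing $M'$ and all earlier $M_j,a_j$.
Then choose a new $a_i\in I$ that is $M$-invariant on $M_i$. By stability we
may pass to a subsequence in which all the $a_i$ have the same type over $M'$.
Clause (1) holds, and Lemma \ref{invariant} gives the non-splitting in (2).
For $i<j$, let $c$ enumerate $M_i$ and take $b$ in $M'$ with $b\equiv_Mc$.
Then $a_ic\equiv a_ib\equiv a_jb\equiv a_jc$. So $a_i\equiv_{M_i}a_j$, which
completes (2).

We prove indiscernibility over $M$ by induction on the number of terms. Let
$da_i$ and $d'a_j$ be increasing finite subsequences with $d\equiv_Md'$, and
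take $k>i,j$. Apply the invariance of $a_k$ to $d$ and $d'$, each followed by
an enumeration of $M$. This gives $da_k\equiv_Md'a_k$. By (2),
$da_i\equiv_Mda_k$ and $d'a_k\equiv_Md'a_j$. Hence $da_i\equiv_Md'a_j$.
\end{proof}

\section{The Stability Spectrum}\label{s:spectrum}

Finally, a standard count of invariant types gives both Theorem 0.2 of
\cite{GrVa} and Vasey's bound on the first stability cardinal \cite{Va1}. We
use that, for $\nu\geq\LS(\K)$, there are at most $2^\nu$ types of any fixed
length below $\nu^+$ over a model of cardinality at most $\nu$. Indeed, such a
type is determined by the isomorphism type, over its domain, of a model of
cardinality $\nu$ with a realization named.

\begin{corollary}
Assume the hypotheses of Theorem \ref{main}, and let $\lambda$ be as in
Theorem \ref{local}. Then $\K$ is $\beta$-stable in every
$\kappa=\kappa^\lambda\geq2^{2^\lambda}$. In particular it is $\beta$-stable
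in a cardinal below $H$ and, if $\mu\geq H$, in every infinite
$\kappa=\kappa^\mu$.
\end{corollary}

\begin{proof}
Let $N\in\K_\kappa$. It has at most $\kappa$ submodels $M$ of cardinality at
most $\lambda$, and every $\beta$-tuple is $M$-invariant on $N$ for one of
them. Fix $M$. Choose a model $M'\subseteq N$ of cardinality at most
$2^\lambda$ containing a representative of each $\equiv_M$-class of
$\chi$-tuples from $N$.

Suppose that $a$ and $a'$ are $M$-invariant on $N$ and $a\equiv_{M'}a'$. For
any $\chi$-tuple $c$ from $N$, with representative $b$, we have
$ac\equiv ab\equiv a'b\equiv a'c$. By tameness, $a\equiv_Na'$. So each $M$
accounts for at most $2^{2^\lambda}\leq\kappa$ types over $N$.
\end{proof}

\begin{thebibliography}{Sh394}

\bibitem[Bo]{Bo} W. Boney, Computing the number of types of infinite length,
\emph{Notre Dame J. Formal Logic} \textbf{58} (2017), 133--154.

\bibitem[ErRa]{ErRa} P. Erd\H{o}s and R. Rado, A partition calculus in set
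theory, \emph{Bull. Amer. Math. Soc.} \textbf{62} (1956), 427--489.

\bibitem[GrLe]{GrLe} R. Grossberg and O. Lessmann, Shelah's stability spectrum
and homogeneity spectrum in finite diagrams, \emph{Arch. Math. Logic}
\textbf{41} (2002), 1--31.

\bibitem[GrVa]{GrVa} R. Grossberg and M. VanDieren, Galois-stability for tame
abstract elementary classes, \emph{J. Math. Log.} \textbf{6} (2006), 25--49.
Numbering follows arXiv:math/0509535.

\bibitem[Le]{Le} S. Leung, Hanf number of the first stability cardinal in
AECs, arXiv:2108.00565.

\bibitem[Mo]{Mo} M. Morley, Omitting classes of elements, in \emph{The Theory
of Models}, North-Holland, 1965, 265--273.

\bibitem[Sh3]{Sh3} S. Shelah, Finite diagrams stable in power, \emph{Ann.
Math. Logic} \textbf{2} (1970), 69--118.

\bibitem[Sh394]{Sh394} S. Shelah, Categoricity for abstract classes with
amalgamation, \emph{Ann. Pure Appl. Logic} \textbf{98} (1999), 261--294.

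\bibitem[Shc]{Shc} S. Shelah, \emph{Classification Theory and the Number of
Non-isomorphic Models}, 2nd edition, North-Holland, 1990.

\bibitem[Shh]{Shh} S. Shelah, \emph{Classification Theory for Abstract
Elementary Classes}, College Publications, 2009.

\bibitem[Va1]{Va1} S. Vasey, Infinitary stability theory, \emph{Arch. Math.
Logic} \textbf{55} (2016), 567--592.

\bibitem[Va2]{Va2} S. Vasey, Toward a stability theory of tame abstract
elementary classes, \emph{J. Math. Log.} \textbf{18} (2018), 1850009.

\end{thebibliography}
\end{document}
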